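\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\title{A short proof of co-degree resilience for perfect matchings\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Ferber and Hirschfeld proved that if $k$ divides $n$ and $p\geq C(k,\varepsilon)\log n/n$, then with high probability every spanning subhypergraph of $H^k_{n,p}$ with minimum co-degree at least $(1/2+\varepsilon)np$ has a perfect matching. We give a short proof, with $C=16k^2/\varepsilon^2$. It consists of two applications of Chernoff's inequality and a deterministic exchange argument, and it needs neither a concentration inequality for permutations nor Hall's theorem.
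\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a $k$-uniform hypergraph $H$ is a partition of its vertex set into edges. Throughout, $k\geq 2$ is fixed and the number of vertices $n$ is a multiple of $k$. The \emph{minimum co-degree} $\delta_{k-1}(H)$ is the largest $d$ such that every set of $k-1$ vertices lies in at least $d$ edges.

For graphs, Dirac's theorem \cite{Dirac} shows that minimum degree $n/2$ forces a perfect matching. For general $k$, K\"uhn and Osthus \cite{KO} showed that minimum co-degree $n/2+O(\sqrt{n\log n})$ suffices, and R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found the exact bound for large $n$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} treated $k$-partite hypergraphs by a short exchange argument, which R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRSS} adapted to the non-partite case.

The study of local resilience, initiated by Sudakov and Vu \cite{SV}, asks whether such results survive inside a sparse random host. Let $H^k_{n,p}$ be the random hypergraph on $[n]$ whose edges are chosen among the $k$-sets independently, each with probability $p$. The subject of this note is the following theorem of Ferber and Hirschfeld \cite{FH}, which we state with an explicit constant.

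\begin{theorem}\label{main}
Let $k\geq 2$, let $0<\varepsilon\leq 1/2$, and let $C=16k^2/\varepsilon^2$. If $p\geq C\log n/n$, then whp every spanning subhypergraph $H\subseteq H^k_{n,p}$ with $\delta_{k-1}(H)\geq(1/2+\varepsilon)np$ has a perfect matching.
\end{theorem}

The statement for $\varepsilon>1/2$ follows from the one for $\varepsilon=1/2$. As explained in \cite{FH}, a parity construction shows that the constant $1/2$ cannot be lowered, and for $p=o(\log n/n)$ the host itself whp has minimum co-degree zero. Ferber and Kwan \cite{FK} later proved a theorem for other degree conditions that includes the case $k\geq3$, by a much longer argument based on sparse regularity and absorption.

The proof in \cite{FH} applies Hall's theorem to a bipartite graph with $n/k$ disjoint $(k-1)$-sets on one side and the remaining vertices on the other. This requires large degrees on both sides, whereas the co-degree assumption directly controls only the first. To handle the second, the $(k-1)$-sets are formed using a random permutation. The resulting degrees are concentrated about their medians by McDiarmid's Talagrand-type inequality \cite{McD}, and the medians are located by a variance computation.

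Our proof never considers the degree of a single vertex, so this part of the argument disappears. The new ingredient is Lemma~\ref{lem:matching}, a deterministic criterion for a perfect matching that involves only neighborhoods of $(k-1)$-sets. It is a sparse counterpart of the theorem in \cite{AGS}, from which we take the idea of exchanging vertices in two distinguished classes. The exchanges in \cite{AGS} involve boundedly many edges and rely on two neighborhoods being large enough to intersect. Ours follow paths of arbitrary length, guided by a strongly connected component of an auxiliary digraph. The two probabilistic lemmas are standard, and are streamlined forms of steps in \cite{FH}. We prove both in full.

\section{Notation}

We write $m=n/k$ and $[n]=\{1,\ldots,n\}$. Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$. For a $(k-1)$-set $F$ and a set $Y$ of vertices of $H$, put
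$$N_H(F)=\{v: F\cup\{v\}\in E(H)\},\qquad d_H(F,Y)=|N_H(F)\cap Y|.$$
The elements of $N_H(F)$ are the \emph{neighbors} of $F$.

Digraphs may have loops, and all walks, paths and cycles are directed. A single vertex counts as a path, and a loop counts as a cycle.

\section{Outline}

We choose two disjoint $m$-sets $A$ and $B$ that each receive a fair share of every neighborhood in $H$. One union bound then shows that any $x$ disjoint $(k-1)$-sets outside $A$, where $1\leq x\leq m/2$, have more than $x$ neighbors in $A$, and likewise for $B$.

The rest is deterministic. We split the vertices into $m$ blocks of size $k$, each with one vertex of $A$ and one of $B$, and repair the blocks that are not edges. The possible exchanges of $A$-vertices form a digraph on the blocks, and a block lying on a cycle can be repaired by passing the $A$-vertices around that cycle. This digraph has a strongly connected component containing more than half of the blocks. Exchanging $B$-vertices moves the defect into that component, where it turns out to lie on a cycle.

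\section{Tools and Preliminary Results}

\subsection{Chernoff's inequalities}

The only result we quote is the following; see \cite[Theorems 2.1 and 2.10]{JLR}.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a binomial or hypergeometric random variable with mean $\mu>0$, then for all $t\geq0$,
$$\Pr[Z\geq\mu+t]\leq\exp\left(-\frac{t^2}{2(\mu+t/3)}\right)\qquad\text{and}\qquad
\Pr[Z\leq\mu-t]\leq\exp\left(-\frac{t^2}{2\mu}\right).$$
\end{lemma}

\subsection{Properties of random hypergraphs}

In this subsection $k$, $\varepsilon$ and $p$ are as in Theorem~\ref{main}, so that
\begin{equation}\label{eq:p}
\varepsilon^2mp\geq16k\log n.
\end{equation}

\begin{lemma}\label{lem:sparse}
Whp $G=H^k_{n,p}$ has the following property. Whenever $1\leq x\leq m/2$ and $F_1,\ldots,F_x,Y$ are pairwise disjoint sets of vertices with $|F_i|=k-1$ and $|Y|=x$, we have
$$\sum_{i=1}^x d_G(F_i,Y)<(1+\varepsilon)xmp/2.$$
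\end{lemma}

\begin{proof}
For fixed sets, the sum is binomial with mean $x^2p\leq\lambda:=xmp/2$. By Lemma~\ref{lem:chernoff} with $t=\varepsilon\lambda$ and by \eqref{eq:p}, it is at least $(1+\varepsilon)\lambda$ with probability at most $e^{-\varepsilon^2\lambda/3}\leq n^{-2kx}$. For each $x$ there are at most $n^{kx}$ choices of the sets, and $\sum_{x\geq1}n^{-kx}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ be any $k$-uniform hypergraph on $n\geq4$ vertices with $\delta_{k-1}(H)\geq(1/2+\varepsilon)np$. There are disjoint $m$-sets $A,B\subseteq V(H)$ such that
$$d_H(F,U)\geq(1+\varepsilon)mp/2$$
for every $(k-1)$-set $F$ and each $U\in\{A,B\}$.
\end{lemma}

\begin{proof}
Choose the pair $(A,B)$ uniformly at random. Each $d_H(F,U)$ is hypergeometric with mean $\mu\geq(1/2+\varepsilon)mp$. Since $\varepsilon\leq1/2$, we have $(1-\varepsilon/2)\mu\geq(1+\varepsilon)mp/2$. By Lemma~\ref{lem:chernoff} with $t=\varepsilon\mu/2$ and by \eqref{eq:p}, the required inequality fails with probability at most
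$$e^{-\varepsilon^2\mu/8}\leq e^{-\varepsilon^2mp/16}\leq n^{-k}.$$
There are at most $2n^{k-1}<n^k$ pairs $(F,U)$, so some choice of $(A,B)$ works for all of them.
\end{proof}

\subsection{Perfect matchings from expansion}

\begin{definition}
Let $H$ be a $k$-uniform hypergraph on $km$ vertices and let $U$ be a set of $m$ vertices. We say that $H$ \emph{expands into} $U$ if, for every $1\leq x\leq m/2$, any $x$ pairwise disjoint $(k-1)$-subsets of $V(H)\setminus U$ together have more than $x$ neighbors in $U$.
\end{definition}

\begin{lemma}\label{lem:matching}
Let $k,m\geq2$. If a $k$-uniform hypergraph $H$ on $km$ vertices expands into two disjoint $m$-sets $A$ and $B$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
An \emph{arrangement} is a partition of $V(H)$ into $k$-sets $e_1,\ldots,e_m$, called \emph{blocks}, each containing exactly one vertex of $A$ and exactly one of $B$. A block is \emph{good} if it is an edge of $H$. Given an arrangement and $U\in\{A,B\}$, let $u_i$ be the vertex of $U$ in $e_i$, and define a digraph $D_U$ on $[m]$ by
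$$i\to j\quad\Longleftrightarrow\quad u_j\in N_H(e_i\setminus U).$$
Let $R_U(i)$ be the set of indices reachable from $i$ by a walk in $D_U$ with at least one arc. Then
\begin{equation}\label{eq:reach}
|R_U(i)|>m/2\quad\text{for every arrangement, every } U\in\{A,B\}\text{ and every } i\in[m].
\end{equation}
Indeed, $R=R_U(i)$ is nonempty by expansion with $x=1$. No arc leaves $R$, so the $|R|$ disjoint sets $e_j\setminus U$ with $j\in R$ together have at most $|R|$ neighbors in $U$. Expansion therefore rules out $|R|\leq m/2$.

To \emph{rotate} along a path or cycle of $D_U$ with distinct vertices $i_0\to\cdots\to i_\ell$, replace $u_{i_r}$ by $u_{i_{r+1}}$ in the block $e_{i_r}$ for all $0\leq r\leq\ell$, where $i_{\ell+1}=i_0$. The result is again an arrangement. Rotating along a cycle makes all of its blocks good, and rotating along a path makes all of its blocks good except possibly the last.

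Take an arrangement with as many good blocks as possible, and suppose that some block $e_s$ is not good. Let $T$ be a strongly connected component of $D_A$ that no arc leaves; every finite digraph has one. By \eqref{eq:reach} we have $|T|>m/2$, and hence $R_B(s)$ meets $T$. Let $P$ be a shortest path in $D_B$ from $s$ to $T$. Its last vertex $t$, which may equal $s$, is its only vertex in $T$. Rotate along $P$, and write $D'_A$ and $R'_A$ for $D_A$ and $R_A$ in the new arrangement.

This rotation moved no vertex of $A$ and changed no block indexed by $T\setminus\{t\}$. Thus every $i\in T\setminus\{t\}$ has the same out-neighbors in $D'_A$ as in $D_A$. In $D_A$, every vertex of $T$ has a path to $t$ inside $T$. Such a path uses no arc starting at $t$, so it is still present in $D'_A$. On the other hand, \eqref{eq:reach} applies to the new arrangement too, so $R'_A(t)$ meets $T$. Hence $D'_A$ has a closed walk of positive length through $t$, and a shortest one is a cycle $Q$ through $t$. Rotate along $Q$.

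Every block indexed by $Q$ is now good. So is every block indexed by $P\setminus Q$: its index is not $t$, so it was good after the first rotation, and the second did not change it. All other blocks are as they were at the start. Since $s$ lies on $P$, the number of good blocks has increased, a contradiction. So all blocks of our arrangement are good, and they form a perfect matching.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $n\geq2k$, and suppose that $G=H^k_{n,p}$ has the property in Lemma~\ref{lem:sparse}, as it does whp. Let $H\subseteq G$ be any spanning subhypergraph with $\delta_{k-1}(H)\geq(1/2+\varepsilon)np$, and take $A$ and $B$ from Lemma~\ref{lem:split}.

Suppose that $H$ does not expand into some $U\in\{A,B\}$. Then for some $1\leq x\leq m/2$ there are pairwise disjoint $(k-1)$-sets $F_1,\ldots,F_x$ outside $U$, and a set $Y\subseteq U$ of size $x$ that contains all their $H$-neighbors in $U$. This gives
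$$\sum_{i=1}^x d_G(F_i,Y)\geq\sum_{i=1}^x d_H(F_i,U)\geq(1+\varepsilon)xmp/2,$$
contrary to the property of $G$. Thus $H$ expands into both $A$ and $B$, and by Lemma~\ref{lem:matching} it has a perfect matching.
\end{proof}

\end{document}
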